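\documentclass[aps,pre]{revtex4}
\usepackage{amsmath,amssymb}
\newcommand{\av}[1]{\left\langle #1\right\rangle}
\begin{document}

\title{Dominance of Time Reparametrization Fluctuations in Defect-Driven Glass Models}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Simulations and symmetry arguments suggest that dynamical heterogeneity in glasses consists mainly of local fluctuations of the time variable. We prove this for a class of three-dimensional models in which degrees of freedom with arbitrary finite-range interactions are rearranged by dilute, freely diffusing defects, in equilibrium or during aging. The covariance of any two local multi-time observables at distance $r$ is that of a single clock field, of order $1/r$, with a remainder of order $1/r^2$ up to logarithms. The transverse (clock) susceptibility grows as the relaxation time. The longitudinal susceptibility generically grows as its square root, with upper and lower bounds that match up to logarithms. For a coarse graining length $\ell$, the anisotropy ratio measured in simulations therefore scales as $\min(\ell,\chi_4^{1/2})$. In equilibrium the transverse correlation volume is an explicit universal multiple of that of the heterogeneity. The longitudinal volume, which appears constant in simulations, grows here as the square root of the transverse one. The large deviation action of the clock is the sigma model previously proposed on symmetry grounds.
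\end{abstract}

\maketitle

\section{Introduction}

Near the glass transition, relaxation is both very slow and very uneven: some regions rearrange much faster than others~\cite{Ediger,Book}. The usual measure of this dynamical heterogeneity is the susceptibility $\chi_4$. It tells us how large the fluctuations are, and leaves open which quantity is fluctuating.

One proposal is that this quantity is time itself~\cite{Chamon02,Review}. If the slow dynamics is invariant under reparametrizations of time, the cheapest fluctuations should be those in which each region keeps its own clock,
\begin{equation}
C_{\vec r}(t,t')\approx C[\phi_{\vec r}(t),\phi_{\vec r}(t')].
\label{hyp}
\end{equation}
Here $C$ is the global two-time correlation, written in terms of the mean clock or material time. Avila, Castillo and Parsaeian (ACP)~\cite{ACP} tested Eq.~(\ref{hyp}) in simulations of four glass formers. They split the fluctuations into a transverse part, which obeys it, and a longitudinal remainder. They found that the ratio of the two variances grows with $\chi_4$, that the transverse correlation volume follows that of the heterogeneity, and that the longitudinal volume stays small and nearly constant.

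Analytical support has been limited. For short-range spin glasses the symmetry was derived assuming a separation of timescales~\cite{Chamon02,Castillo08}, which does not fix the size of either kind of fluctuation. In the solvable $O(N)$ coarsening model the symmetry reduces to rescalings~\cite{Yoshino}. An action for the clock was proposed from symmetry requirements~\cite{Chamon04,Review}. More recent evidence includes experiments on aging~\cite{Bohmer24} and comparisons between algorithms~\cite{Ghimenti}, and the latter work stresses the lack of a proof for realistic finite-dimensional models. Departures from a single material time have also been reported~\cite{Departures}.

In this work we prove Eq.~(\ref{hyp}), to linear order in the clock fluctuations and with a sharp error exponent, for a class of interacting three-dimensional models. To our knowledge this is the first such proof. It turns the first two observations of ACP into quantitative laws, and shows that the third generically fails in these models at long relaxation times.

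The models extend the defect diffusion picture of Glarum~\cite{Glarum}; Ising spins updated by random walkers were simulated in Ref.~\cite{Buonsante}. The growth of $\chi_4$ itself in defect models is known~\cite{Toninelli,Berthier07}, and a related quasiparticle mechanism was recently found in a microscopic model~\cite{Bieringer}. Our contribution is the identification of what fluctuates, for all local observables and with interactions, and the size of what is left over. The dilute limit of the defects is described by Sznitman's random interlacements~\cite{Sznitman10}, where local shifts of the level are known to govern certain large deviations~\cite{Sznitman19}.

Section~\ref{defs} defines the quantities of interest. Section~\ref{proof} introduces the models and gives the results with their proofs. Section~\ref{concl} discusses their scope.

\section{Time reparametrizations and the decomposition of fluctuations}\label{defs}

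We first recall the variables of ACP. Suppose that $C(t,t')=g[\phi(t)-\phi(t')]$, and let $C_{ab}$ be the local correlation between times $t_a$ and $t_b$, averaged over a cube of side $\ell$. For $t_1<t_2<t_3$, put $\Phi_{ab}=g^{-1}(C_{ab})$ and
\begin{equation}
\sigma=\frac{\Phi_{21}+\Phi_{32}-\Phi_{31}}{\sqrt3},\quad
\pi_1=\frac{\Phi_{21}-\Phi_{32}}{\sqrt2},\quad
\pi_2=\frac{\Phi_{21}+\Phi_{32}+2\Phi_{31}}{\sqrt6}.
\end{equation}
If Eq.~(\ref{hyp}) were exact, $\sigma$ would vanish. Write $\delta a=a-\av a$, let $\chi_a$ be the covariance of the field $a$ summed over space, and set $\chi_4=\chi_{C_{31}}$. With $\Sigma^T=\av{\delta\pi_1^2+\delta\pi_2^2-2\delta\sigma^2}$, the anisotropy ratio and the correlation volumes are
\begin{equation}
{\cal R}=\frac{\Sigma^T}{\av{\delta\sigma^2}},\quad
V_C=\frac{\chi_4}{\ell^3\av{\delta C_{31}^2}},\quad
V^T=\frac{\chi_{\pi_1}+\chi_{\pi_2}-2\chi_\sigma}{\ell^3\Sigma^T},\quad
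V^L=\frac{\chi_\sigma}{\ell^3\av{\delta\sigma^2}}.
\end{equation}
Except where stated, we use the linearized variables $\delta\Phi_{ab}=\delta C_{ab}/g'[\phi(t_a)-\phi(t_b)]$. ACP interpret $\Sigma^T$ as a transverse variance by means of two independence assumptions. We will need neither.

The decomposition extends to any observable once a microscopic clock $\phi_x(t)$, with mean $\phi(t)$, is given. For measurement times $0=t_0\le t_1\le\dots\le t_k$, let
\begin{equation}
I_j=(t_{j-1},t_j],\qquad \theta_j(x)=\phi_x(t_j)-\phi_x(t_{j-1}),\qquad v_j=\av{\theta_j(x)}.
\end{equation}
Let $F_x$ be an observable located at $x$, whose mean in the slow limit is a function $f(v_1,\dots,v_k)$. We define its transverse and longitudinal parts by
\begin{equation}
F^T_x=\sum_j\partial_jf\;\delta\theta_j(x),\qquad F^L_x=\delta F_x-F^T_x .
\label{split}
\end{equation}
For a two-time correlation, $F^T$ is the linearization of Eq.~(\ref{hyp}). The hypothesis thus makes two claims: that $f$ exists, and that $F^L$ is negligible at large scales.

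\section{Proving the Hypothesis}\label{proof}

\subsection{Systems}

Each site $x\in\mathbb Z^3$ is a cell. Its state may consist of spins, frozen random couplings, or labelled particles with continuous positions. Fix a finite set ${\cal N}\ni0$. An \emph{update} at $x$ redraws the states in $x+{\cal N}$ by a stochastic rule that depends only on those states and is the same at every site. The rule is otherwise arbitrary. Examples are heat-bath flips in the Edwards--Anderson model and local Metropolis moves of particles with finite-range potentials.

The configuration at $t=0$ has a translation invariant distribution $\nu$ with exponentially decaying correlations. Precisely, if $|A|,|A'|\le1$ depend on cubes of radius $R$ whose centers are $r\ge8R$ apart, then $|\av{\delta A\,\delta A'}|\le CR^Ce^{-r/C}$. We do not require $\nu$ to be stationary, so quenches from high temperature are included.

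Updates are triggered by defects, which are independent of the initial configuration. They form a Poisson gas of density $1/\tau$ of independent simple random walks $w(t)$, $t\in\mathbb R$, with unit jump rate and propagator $p_t(x)$. Each defect is active or dormant according to its own process $\eta(t)\in\{1,0\}$, independent of its path. The mean number of switches of $\eta$ in any interval of length $s$ is at most $Ms/\tau$. The choice $\eta\equiv1$ gives a steady population, and defects that die at random times give an aging one.

For $t>0$, each active defect updates its current site at rate $\lambda$. We assume
\begin{equation}
\lambda zG_0<1,\qquad z=|{\cal N}-{\cal N}|,\qquad G_0=\int_0^\infty p_t(0)\,dt\simeq1.516 .
\label{cond}
\end{equation}
This limits the number of updates per hop and does not restrict the strength of the interactions. We keep $\lambda$ fixed and take $\tau$ large. Then $\tau$ sets the relaxation time, and $\xi=\tau^{1/2}$ is the associated length. All measurement times are at most $t_{\max}=U\tau$, with $U$ arbitrary but fixed.

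The clock is $\phi_x(t)=\int_0^tn_x(s)\,ds$, where $n_x$ counts the active defects at $x$. Its covariance is exactly
\begin{equation}
\Gamma_{ij}(x)=\av{\delta\theta_i(0)\delta\theta_j(x)}=\frac1\tau\int_{I_i}\!ds\int_{I_j}\!ds'\,\av{\eta(s)\eta(s')}\,p_{|s-s'|}(x).
\label{Gamma}
\end{equation}
The hypothesis is not built into the model. A site is visited by only $O(1)$ defects per relaxation time, so neighboring clocks differ by as much as their mean, and an interacting cell is not a function of its own clock.

A \emph{local observable} $F$ is a bounded function of the configurations at $t_1,\dots,t_k$ that involves only the cells in a fixed box, or only the particles found in that box at one of those times. Its translate by $x$ is $F_x$. Spin overlaps and the average of $\cos\{\vec q\cdot[\vec r_j(t)-\vec r_j(t')]\}$ over the particles in a box are examples.

\subsection{Results}

Positive constants $C,c,\kappa,K$ may change from line to line. They depend on the model, on $U$ and on the observables, but not on $\tau$, $x$, $\ell$ or the measurement times. We write $r=|x|$ and
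\begin{equation}
\Lambda(r)=\ln^K(2+r),\quad W(r)=\frac1{(1+r)(1+r/\xi)^3},\quad E(r)=\frac1{(1+r)^2(1+r/\xi)^2}.
\end{equation}
Each of $W^2$, $W/\xi$ and $(1+r)^{-4}$ is at most $E$.

We use some standard facts about random walks. First, $p_t(x)\le p_t(0)$. Integration by parts in Fourier space bounds $p_t(x)$ and its lattice gradient by $C_m(1+r/\sqrt{1+t})^{-m}$ times $(1+t)^{-3/2}$ and $(1+t)^{-2}$, respectively, for every $m$. Hence
\begin{equation}
\int_0^{t_{\max}+1}\!p_t(x)\,dt\le CW(r),\qquad \int_0^{t_{\max}}\!|\nabla p_t(x)|\,dt\le CE(r).
\label{heat}
\end{equation}
A walk rests for a unit time with probability $1/e$. So the probability of visiting a set during an interval is at most $e$ times the mean time spent there in the interval prolonged by one unit.

Let $\mu$ be the intensity measure of the Poisson process of defects $(w,\eta)$. A walk that visits a cube of side $b$ spends a mean time at least $cb^2$ in the tripled cube during the next $b^2$ time units. The mean time spent in that cube by all defects up to time $t_{\max}+b^2$ is $(3b)^3(t_{\max}+b^2)/\tau$. Therefore
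\begin{equation}
\mu(\text{visit a cube of side }b\text{ during }[0,t_{\max}])\le Cb\,(1+b^2/\tau).
\label{hit}
\end{equation}

Finally, let $D_w\Psi$ be the change in a functional $\Psi$ of the defects when one defect $w$ is added. For square integrable functionals, Theorem~1.1 of Ref.~\cite{Last} states that
\begin{equation}
\av{\delta\Psi\,\delta\Psi'}=\sum_{m\ge1}\frac1{m!}\int\av{D_{w_1}\cdots D_{w_m}\Psi}\av{D_{w_1}\cdots D_{w_m}\Psi'}\,d\mu^{m}.
\label{fock}
\end{equation}

\subsubsection{Global correlations}

\textbf{Theorem 1.} \emph{For every local observable $F$ there is a smooth function $f$, independent of $\tau$ and of the law of $\eta$, such that}
\begin{equation}
\av F=f(v_1,\dots,v_k)+O\big(\Lambda(\xi)/\xi\big).
\end{equation}

Thus, as $\tau\to\infty$, changing the history of the active defect density only reparametrizes time, in the same way for all observables. The proof uses two lemmas. Let $B$ be the cube of radius $R$ centered at the origin, and let $F^{[R]}$ be the value of $F$ when only the updates at sites of $B$ are executed. We write $X\lesssim Y$ for $X\le CR^KY$.

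\textbf{Lemma 1.} \emph{Uniformly in $\tau$,} ${\rm Prob}(F\ne F^{[R]})\le Ce^{-\kappa R}$.

\emph{Proof.} Call a time-ordered sequence of updates a chain if the neighborhoods of consecutive updates overlap. The mean number of time-ordered sequences of updates at given sites $x_1,\dots,x_m$ is
\[
\lambda^m\int_{0<s_1<\dots<s_m<t_{\max}}\av{n_{x_1}(s_1)\cdots n_{x_m}(s_m)}\,d^ms .
\]
The moment is a sum over partitions of the $m$ points into groups, each visited by a single defect. As in Ref.~\cite{Gartner}, we bound every propagator by $p_t(0)$, and we bound $\eta$ by one. The result is independent of the sites and symmetric in the times. A group of $q$ points integrates over $[0,t_{\max}]^q$ to at most $q!\,UG_0^{q-1}$.

Summing over partitions and dividing by $m!$, we bound the ordered integral by the coefficient of $y^m$ in $\exp[Uy/(1-G_0y)]$. This is at most $Cy^{-m}$ for any fixed $y<1/G_0$. A chain with given first or last site has at most $z^{m-1}$ possible site sequences, and by Eq.~(\ref{cond}) we can take $y>\lambda z$. So the probability of such a chain decays exponentially in $m$. In particular, the infinite-volume dynamics is well defined.

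Both the influence of an update and the motion of a particle propagate only along chains, by a bounded distance per update. For large $R$, the event $F\ne F^{[R]}$ therefore requires a chain of length at least $cR$ that starts in $B$. A union bound over the starting site completes the proof. $\square$

The part of a trajectory between its first and last visits to $B$ will be called a \emph{passage}. By stationarity of the walks, passages have intensity $\tau^{-1}ds\,Q(d\gamma)$, where $s$ is the entrance time and $\gamma$ is the path seen from that time. The total mass of $Q$ is the capacity ${\rm cap}(B)\le|B|$, and $\gamma$ continues as a free walk. The duration $\Delta$ of a passage obeys
\begin{equation}
{\rm Prob}(\Delta>t)\le e|B|\int_t^\infty\!p_u(0)\,du\lesssim(1+t)^{-1/2},\qquad\av{\min(\Delta,t_{\max})}\lesssim\xi .
\label{tail}
\end{equation}

We define an \emph{instantaneous process} as follows. Keep the passages with $0<s<t_k$ and $\eta(s)=1$. Treat each as active throughout, and execute all its updates in $B$, in their order, at time $s$.

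\textbf{Lemma 2.} \emph{Except on an event of probability $\lesssim1/\xi$, the true and instantaneous processes execute the same updates in $B$, in the same order and in the same intervals $I_j$.}

\emph{Proof.} A discrepancy requires one of the following:
(a) a passage begun before $0$ visits $B$ during $[0,t_{\max}]$;
(b) a passage begun in $(0,t_k)$ contains a measurement time;
(c) such a passage contains a switch of its $\eta$ before $t_k$;
(d) two such passages overlap in time.
The mean number of occurrences of (a) is
\[
\lesssim\frac1\tau\int_0^\infty\!du\int_u^{u+t_{\max}+1}\!p_t(0)\,dt\lesssim\frac1\xi .
\]
For each of (b), (c) and (d) it is $\lesssim\av{\min(\Delta,t_{\max})}/\tau\lesssim1/\xi$. $\square$

\emph{Proof of Theorem 1.} In the instantaneous process, the numbers $N_j$ of passages in the intervals $I_j$ are independent Poisson variables with means ${\rm cap}(B)v_j$. The passages themselves are independent and identically distributed. The mean of $F^{[R]}$ is therefore a function $f^{[R]}(v)$ of the $v_j$ alone. Differentiating the Poisson weights gives
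\begin{equation}
\partial_jf^{[R]}={\rm cap}(B)\times\big(\text{mean change of }F^{[R]}\text{ when }N_j\to N_j+1\big).
\label{deriv}
\end{equation}
By iteration, each derivative of $f^{[R]}$ is $\lesssim1$. By Lemma~2,
\begin{equation}
\big|\langle F^{[R]}\rangle-f^{[R]}(v)\big|\lesssim1/\xi .
\label{meanR}
\end{equation}

Letting $\tau\to\infty$ with $\eta\equiv1$ and using Lemma~1, we get $|f^{[R+1]}-f^{[R]}|\le Ce^{-\kappa R}$ on $[0,U]^k$. In the supremum norm on a cube we have the interpolation inequality
\begin{equation}
\|\partial u\|\le C\big(\|u\|^{1/2}\|\partial^2u\|^{1/2}+\|u\|\big).
\label{interp}
\end{equation}
Applied repeatedly, it shows that $f^{[R]}$ converges to a smooth limit $f$, each derivative converging exponentially fast in $R$. Taking $R$ to be a large multiple of $\ln\xi$ proves the theorem. $\square$

\subsubsection{Local fluctuations}

\textbf{Theorem 2.} \emph{Let each of $F$ and $F'$ be a local observable or a clock increment $\theta_j$, for which $f=v_j$. Then}
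\begin{equation}
\Big|\av{\delta F_0\,\delta F'_x}-\sum_{i,j}\partial_if\,\partial_jf'\,\Gamma_{ij}(x)\Big|\le C\Lambda(r)E(r).
\label{main}
\end{equation}

For $1\ll r\ll\xi$ the clock term is of order $1/r$ and the error is of order $\Lambda(r)/r^2$. The reason is that a defect reaches a distant region with almost no memory of where it came from. Its only effect there is one more passage, which is an advance of the clock.

\emph{Proof.} The claim is trivial for bounded $r$. For large $r$, take $R=\lceil K_0\ln r\rceil$ with $K_0$ large, and let $B'=B+x$. It suffices to show that all errors are $\lesssim E(r)$. We treat bounded observables first. Visits refer to the time interval $[0,t_{\max}]$.

\emph{Step 1: reduction to one defect.} By Lemma~1 and the exponential convergence of $\partial f^{[R]}$, we may replace $F,F',f,f'$ by their truncated versions at a cost $O(r^{-4})$. Given the defects, the updates in $B$ and in $B'$ are independent. The conditional covariance then comes only from $\nu$, and is $\lesssim e^{-r/C}$. It remains to study $\av{\delta\Psi\,\delta\Psi'}$, where $\Psi$ and $\Psi'$ are the conditional means of $F_0^{[R]}$ and $F_x'^{[R]}$ given the defects.

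The $m$th integrand in Eq.~(\ref{fock}) is at most $C4^m$, and vanishes unless all $m$ defects visit both cubes. The defects that visit $B\cup B'$ have measure $\lesssim1$, and by Eq.~(\ref{heat}) each crossing from one cube to the other has probability $\lesssim W$. So the terms with $m\ge2$ add up to $\lesssim W^2$. We are left with $\int hh'\,d\mu$, where $h(w)=\av{D_w\Psi}$ and $h'(w)=\av{D_w\Psi'}$.

\emph{Step 2: separating past and future.} Add the updates of the defect $w$ one at a time, in chronological or in reverse order. Since they occur at Poisson times, the two telescoping sums average to
\begin{equation}
h(w)=\int_0^{t_k}\!\eta(s)A^-(s,w)\,ds=\int_0^{t_k}\!\eta(s)A^+(s,w)\,ds .
\label{tele}
\end{equation}
Here $A^-$ is $\lambda$ times the mean change of $F^{[R]}$ caused by an extra update at site $w(s)$ and time $s$, when $w$ acts only before $s$. The definition of $A^+$ is the same with $w$ acting only after $s$. Both are bounded and vanish unless $w(s)\in B$. Moreover, $A^-$ depends only on the past of the path and $A^+$ only on its future. Define
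\[
J(w)=\iint_{s<s'}\eta(s)\eta(s')\,A^-(s,w)\,A'^+(s',w)\,ds\,ds',
\]
and let $J'$ be the same with the two observables exchanged.

If $w$ crosses between the cubes at most once, then $hh'=J+J'$ exactly. Otherwise $|hh'-J-J'|\le C{\cal T}^2$, where ${\cal T}$ is the time spent in $B\cup B'$. Paths with two or more crossings have measure $\lesssim W^2$. The Markov property gives $\int{\cal T}^md\mu\le C\,m!\,(CR^3)^m$, so ${\cal T}$ has an exponential tail on the scale $R^3$. Splitting at ${\cal T}=R^4$, we obtain
\[
\int|hh'-J-J'|\,d\mu\lesssim W^2+r^{-4}.
\]

\emph{Step 3: factorization.} Given $w(s)=y$ and $w(s')=y'$, the path before $s$ and the path after $s'$ are independent free walks. Let $\alpha^\pm(s,y)$ be the average of $A^\pm$ over a free walk with $w(s)=y$, at fixed $\eta$. Then
\begin{equation}
\int J\,d\mu=\frac1\tau\iint_{s<s'}\sum_{y\in B,\,y'\in B'}\av{\eta(s)\eta(s')\,\alpha^-(s,y)\,\alpha'^+(s',y')}_\eta\,p_{s'-s}(y'-y)\,ds\,ds' .
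\label{fact}
\end{equation}
By the gradient bound in Eq.~(\ref{heat}), replacing $p_{s'-s}(y'-y)$ by $p_{s'-s}(x)$ costs $\lesssim E$. The sums over sites then produce $H^\pm(s)=\sum_y\alpha^\pm(s,y)$ and its primed analog, all of which are $\lesssim1$.

\emph{Step 4: a Ward identity.} Let $d(s)$ be the distance from $s$ to the nearest of $t_0,\dots,t_k$. We claim that, for $s\in I_j$,
\begin{equation}
\av{\eta(s)\,\big|H^\pm(s)-\partial_jf^{[R]}\big|}_\eta\lesssim\frac1\xi+\frac1{\sqrt{1+d(s)}} .
\label{ward}
\end{equation}
Define $\tilde H^\pm(s)$ like $H^\pm(s)$, but in the instantaneous process, with the past or future part of the added walk always active and executed at time $s$. Consider the stretch of time between $s$ and the first or last visit of this walk to $B$. By reversibility, its length obeys Eq.~(\ref{tail}).

When $\eta(s)=1$, the two constructions agree unless the other defects realize one of the events (a)--(d), or the stretch contains a switch of $\eta$, meets another passage, or contains one of the $t_i$. The first three possibilities have probability $\lesssim1/\xi$, as in Lemma~2. The last has probability $\lesssim[1+d(s)]^{-1/2}$. It therefore suffices to show that $\tilde H^\pm(s)=\partial_jf^{[R]}$.

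Insert a whole passage $\gamma$ at time $s$ in the instantaneous process, and call the mean change $\tilde h(\gamma)$. The telescoping of Eq.~(\ref{tele}) expresses $\tilde h(\gamma)$ as an integral over the internal time $u$ of the passage. Now let $X$ be any bounded function of a path, and let $\gamma_u$ be $\gamma$ seen from time $u$. Then
\[
\int Q(d\gamma)\int du\;{\bf 1}\{\gamma(u)=y\}\,X(\gamma_u)=\av{X(w)\mid w(0)=y},\qquad y\in B,
\]
because both sides equal $\tau\int{\bf 1}\{w(0)=y\}X(w)\,d\mu$. Summing over $y$ gives $\tilde H^\pm(s)=\int\tilde h\,dQ$. Since passages are independent and identically distributed, inserting one anywhere in $I_j$ is equivalent to raising $N_j$ by one. Equation~(\ref{deriv}) now gives $\int\tilde h\,dQ=\partial_jf^{[R]}$, which proves Eq.~(\ref{ward}).

The integral of the right side of Eq.~(\ref{ward}) over $s$, divided by $\tau$, is $O(1/\xi)$. Hence replacing $H^-$ and $H'^+$ by the derivatives of $f^{[R]}$ and $f'^{[R]}$ costs $\lesssim W/\xi$. Adding the term $J'$, which covers $s>s'$, we recover Eq.~(\ref{Gamma}) and obtain Eq.~(\ref{main}).

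For a clock increment the same steps apply. Its variance is bounded, no truncation is needed, and the terms $m\ge2$ vanish. In this case $A^\pm={\bf 1}\{w(s)=0,\ s\in I_j\}$, and Step~4 holds without error. $\square$

\subsubsection{Strength of the transverse and longitudinal fluctuations}

An overbar denotes the average over a cube of side $\ell$. Define
\begin{equation}
\ell_*=\min(\ell,\xi),\qquad b_m=\frac{d^m}{d\epsilon^m}f\big((1+\epsilon)v\big)\Big|_{\epsilon=0}.
\end{equation}

\textbf{Theorem 3.} \emph{For every local observable,}
\begin{gather}
c\,b_1^2\,\frac{\ell_*^2}{\ell^3}\le\av{(\bar F^T)^2}\le C\frac{\ell_*^2}{\ell^3},
\label{varT}\\
\av{(\bar F^L)^2}+\big|\av{\bar F^L\bar F^T}\big|\le C\Lambda(\ell_*)\frac{\ell_*}{\ell^3}.
\label{varL}
\end{gather}
\emph{If $b_2\ne0$ and $\ell_*$ exceeds a constant depending on $b_2$, then also}
\begin{equation}
\av{(\bar F^L)^2}\ge c\,b_2^2\,\frac{\ell_*}{\ell^3}.
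\label{lowL}
\end{equation}

Multiplying by $\ell^3$ and letting $\ell\to\infty$ gives the susceptibilities. The transverse one is of order $\tau$ if $b_1\neq0$. The longitudinal one is of order $\tau^{1/2}$, up to logarithms, if $b_2\ne0$.

\emph{Proof.} By bilinearity, the clock terms of Eq.~(\ref{main}) cancel in $\av{F^L_0F^L_x}$ and $\av{F^L_0F^T_x}$. Summing $\Lambda E$ over $r\le\sqrt3\ell$ gives Eq.~(\ref{varL}). Summing $\Gamma_{ij}\le CW$ gives the upper bound in Eq.~(\ref{varT}).

The variable $\bar F^T$ is a centered sum of single-defect contributions $Y(w)$, with $\int Yd\mu=b_1$. Its variance is $\int Y^2d\mu\ge b_1^2/\mu(Y\ne0)$ by the Cauchy--Schwarz inequality. Equation~(\ref{hit}) gives $\mu(Y\ne0)\le C\ell^3/\ell_*^2$, which completes Eq.~(\ref{varT}).

For Eq.~(\ref{lowL}), take $R=\lceil K_0\ln\ell_*\rceil$ with $K_0$ large, and let $\Psi_x$ be the conditional mean of $F_x^{[R]}$ given the defects. Conditioning can only lower a variance, and $\bar F^T$ does not contribute to the term $m=2$ of Eq.~(\ref{fock}). Keeping only that term and using Cauchy--Schwarz,
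\begin{equation}
{\rm Var}\big(\bar F^{[R]}-\bar F^T\big)\ge\frac1{2\mu^2(S)}\left[\int\av{D_{w_1}D_{w_2}\bar\Psi}d\mu^2\right]^2 .
\label{second}
\end{equation}
Here $\mu^2$ is the product measure, and $S$ is the set of pairs of defects that both visit $B+x$ for some $x$ in the averaging cube. Cover the averaging cube by $C(\ell/\ell_*)^3$ cubes of side about $\ell_*$, and enlarge each by $R\le\ell_*$. Equation~(\ref{hit}) then gives $\mu^2(S)\le C\ell^3/\ell_*$.

The integral in Eq.~(\ref{second}) equals $\partial_\epsilon^2\langle F^{[R]}\rangle$ at $\epsilon=0$, where the defect density is multiplied by $1+\epsilon$. Equation~(\ref{meanR}) holds uniformly for $0\le\epsilon\le1$, with $v$ replaced by $(1+\epsilon)v$. All $\epsilon$-derivatives of both of its terms are $\lesssim1$. Applying Eq.~(\ref{interp}) twice, we find that the integral differs from the second derivative of $f^{[R]}$ by $\lesssim\xi^{-1/4}$. It therefore tends to $b_2$ as $\ell_*\to\infty$, and the right side of Eq.~(\ref{second}) is at least $cb_2^2\ell_*/\ell^3$.

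It remains to control $Z=F-F^{[R]}$. For large $K_0$, Lemma~1 gives $\av{Z^2}\le C\ell_*^{-18}$. The proofs of Theorems~1 and~2 used only boundedness and truncations satisfying Lemma~1. They apply to $Z$, uniformly in $R$, with the truncations $F^{[R']}-F^{[\min(R,R')]}$. Hence
\[
|\av{\delta Z_0\,\delta Z_x}|\le C\min\big[\ell_*^{-18},\ \xi^3(1+r)^{-7/2}\big].
\]
The sum over $r\le\sqrt3\ell$ is $O(1)$. For $\ell\le\xi$ this follows from the first bound, and for $\ell>\xi$ from splitting the sum at $r=\xi^6$. Thus ${\rm Var}\,\bar Z\le C/\ell^3$, which is negligible for large $\ell_*$. $\square$

The lower bound comes from the second-order response to the defects. It is the analog of the longitudinal singularity that Goldstone modes induce in an isotropic ferromagnet~\cite{Patashinskii}.

\subsubsection{Anisotropy ratio and correlation volumes}

Suppose now that each update preserves $\nu$, as happens for a Gibbs state with detailed balance. The defect population may still age. For a local two-time observable, the updates before the earlier time do not affect the mean, so Theorem~1 gives the form $g[\phi(t)-\phi(t')]$ used by ACP. Fix $v_2,v_3>0$, put $v=v_2+v_3$, and assume that $g'\neq0$ at $v_2$, $v_3$ and $v$. Summing Eq.~(\ref{main}) over $x$,
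\begin{equation}
\chi_4=\frac{g'(v)^2}{\tau}\av{\Big(\int_{t_1}^{t_3}\eta\,ds\Big)^2}+O\big(\xi\Lambda(\xi)\big).
\end{equation}
This is of order $\tau$, in agreement with the known result for the persistence~\cite{Toninelli}.

The linearized variables are box averages of local observables, with transverse parts
\begin{equation}
\sigma^T=0,\qquad\pi_1^T=\tfrac1{\sqrt2}\,\delta(\bar\theta_2-\bar\theta_3),\qquad\pi_2^T=\sqrt{\tfrac32}\;\delta(\bar\theta_2+\bar\theta_3).
\end{equation}
For $\pi_2$ we have $b_1\ne0$. For $\sigma$,
\begin{equation}
\sqrt3\,b_2=\psi(v_2)+\psi(v_3)-\psi(v),\qquad\psi(u)=u^2g''(u)/g'(u).
\end{equation}
We assume that this is nonzero, which is needed only for lower bounds on the fluctuations of $\sigma$. For $g\propto\exp(-u^\beta)$, the form fitted by ACP, it equals $\beta(v^{\beta+1}-v_2^{\beta+1}-v_3^{\beta+1})>0$. The case $\beta=1$ is realized by independent spins that are resampled at each update.

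Theorem~3 now gives, for large $\ell_*$,
\begin{equation}
c\,\frac{\ell_*}{\Lambda(\ell_*)}\le{\cal R}\le C\ell_* .
\label{ratio}
\end{equation}
Up to logarithms, ${\cal R}\sim\min(\ell,\chi_4^{1/2})$. The anisotropy grows as the square root of $\chi_4$ until the coarse graining length cuts it off. For $\ell\le\xi$ and $\ell$ large, the same theorem gives
\begin{equation}
c\,\frac{\xi^2}{\ell^2}\le V^T,\,V_C\le C\,\frac{\xi^2}{\ell^2},\qquad
\frac{c}{\Lambda(\ell)}\frac\xi\ell\le V^L\le C\Lambda(\xi)\frac\xi\ell .
\end{equation}
Thus $V^T$ is comparable to $V_C$, while $V^L\sim(V^T)^{1/2}$ up to logarithms. In particular, $V^L$ is unbounded.

For $\eta\equiv1$ the ratio $V^T/V_C$ can be computed. Equation~(\ref{Gamma}) gives $\sum_x\Gamma_{ij}=\tau v_iv_j$ and $\Gamma_{ij}(x)=2v_j\delta_{ij}G(x)+O(1/\xi)$, where $G=\int_0^\infty p_t\,dt$. Let $\bar G\sim1/\ell$ be the average of $G(x-y)$ over pairs of sites in the cube. For $1\ll\ell\ll\xi$ we find, to leading order,
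\[
\Sigma^T=4v\bar G,\qquad\chi_{\pi_1}+\chi_{\pi_2}=\frac\tau2\big[(v_2-v_3)^2+3v^2\big],\qquad V_C=\frac{\tau v}{2\ell^3\bar G}.
\]
Since $\chi_\sigma$ is of lower order,
\begin{equation}
\frac{V^T}{V_C}\to\frac34+\frac14\left(\frac{v_2-v_3}{v_2+v_3}\right)^2 .
\label{universal}
\end{equation}
This limit does not depend on the interactions, the update rule or the observable.

The lower bound in Eq.~(\ref{ratio}) also holds for the original nonlinear variables. Since $g^{-1}$ need not be defined at every possible value of $C_{ab}$, we use any smooth function that agrees with it near $g(v_2)$, $g(v_3)$ and $g(v)$. Expand this function about $\av{C_{ab}}$. By Theorem~1, the difference from the linearized variable is a constant plus $O(\delta C_{ab}^2)+O(|\delta C_{ab}|\Lambda(\xi)/\xi)$. The last term has mean square $O(\ell_*/\ell^3)$.

Because $\delta C_{ab}$ is bounded, $\delta C_{ab}^4\le C[(C^T_{ab})^4+(C^L_{ab})^2]$. The fourth cumulant of $C^T_{ab}$ is $\int Y^4d\mu\le C\ell_*^6/\ell^9$, by the Markov property and the bound $C\ell_*^2$ on the mean time that a walk spends in the cube. With Theorem~3, this gives $\av{\delta C_{ab}^4}\le C\Lambda(\ell_*)\ell_*/\ell^3$. So the nonlinear corrections preserve both the upper bound on $\av{\delta\sigma^2}$ and the leading behavior of $\Sigma^T$, as required.

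\subsubsection{The action of the clock}

In the instantaneous process, the passages in $I_j$ are by definition those of random interlacements at level $v_j$~\cite{Sznitman10}. The proof of Lemma~2 thus shows that, as $\tau\to\infty$ on any fixed box, the fields $\theta_j(x)$ converge to independent interlacement occupation times.

Li and Sznitman (Theorem~5.8 of Ref.~\cite{Li}) proved that the profile $\theta$ of such a field at level $v>0$, in a box rescaled by its side $N$, obeys a large deviation principle with speed $N$. The rate function is $\frac16\int|\nabla\sqrt\theta|^2$, minimized over continuations outside the box with $\sqrt\theta-\sqrt v\in H^1(\mathbb R^3)$. Adding the independent intervals and returning to lattice units, we obtain the cost of a clock profile, for $\tau\to\infty$ followed by $N\to\infty$:
\begin{equation}
{\cal S}=\frac1{24}\sum_j\int d^3r\,\frac{|\nabla\theta_j|^2}{\theta_j}
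=\frac1{24}\int dt\int d^3r\,\frac{|\nabla\dot\phi_{\vec r}|^2}{\dot\phi_{\vec r}} .
\end{equation}
In the last form, $\phi_{\vec r}(t)$ is interpolated linearly between measurement times. This is the reparametrization invariant action proposed in Refs.~\cite{Chamon04,Review}, with its stiffness now determined.

\section{Conclusions}\label{concl}

We have shown that time reparametrization invariance emerges in a class of interacting three-dimensional glass models, and that one clock field carries the leading long-range fluctuations of every local observable. The longitudinal fluctuations are smaller by one power of length, up to logarithms, and this power is generically optimal. The growth of the anisotropy and the proportionality of $V^T$ and $V_C$ observed by ACP follow, with explicit laws. The longitudinal volume diverges as well, though more slowly.

The proof has definite limits. The defects move independently of the configuration that they rearrange, their update rate obeys Eq.~(\ref{cond}), and the material time stays bounded as $\tau$ grows. The results therefore do not establish the hypothesis for the Newtonian liquids simulated by ACP, or for models in which the structure controls the motion of the defects. We have also not determined whether the logarithmic factors are necessary.

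Three predictions can be checked on particle data with the existing analysis: the nearly linear growth of ${\cal R}$ with $\ell$, the relation $V^L\sim(V^T)^{1/2}$, and the value $V^T/V_C=3/4$ in equilibrium when $t_2$ is midway between $t_1$ and $t_3$. They would help to decide whether the clock fluctuations of real glass formers arise by the mechanism identified here.

\begin{thebibliography}{99}
\bibitem{Ediger} M. D. Ediger, Annu. Rev. Phys. Chem. \textbf{51}, 99 (2000).
\bibitem{Book} \emph{Dynamical Heterogeneities in Glasses, Colloids, and Granular Media}, edited by L. Berthier \emph{et al.} (Oxford University Press, 2011).
\bibitem{Chamon02} C. Chamon, M. P. Kennett, H. E. Castillo, and L. F. Cugliandolo, Phys. Rev. Lett. \textbf{89}, 217201 (2002); H. E. Castillo, C. Chamon, L. F. Cugliandolo, and M. P. Kennett, \emph{ibid.} \textbf{88}, 237201 (2002).
\bibitem{Review} C. Chamon and L. F. Cugliandolo, J. Stat. Mech. P07022 (2007).
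\bibitem{ACP} K. E. Avila, H. E. Castillo, and A. Parsaeian, arXiv:1210.4483; Phys. Rev. Lett. \textbf{107}, 265702 (2011).
\bibitem{Castillo08} H. E. Castillo, Phys. Rev. B \textbf{78}, 214430 (2008).
\bibitem{Yoshino} C. Chamon, L. F. Cugliandolo, and H. Yoshino, J. Stat. Mech. P01006 (2006).
\bibitem{Chamon04} C. Chamon, P. Charbonneau, L. F. Cugliandolo, D. R. Reichman, and M. Sellitto, J. Chem. Phys. \textbf{121}, 10120 (2004).
\bibitem{Bohmer24} T. B\"ohmer \emph{et al.}, Nat. Phys. \textbf{20}, 637 (2024).
\bibitem{Ghimenti} F. Ghimenti, L. Berthier, J. Kurchan, and F. van Wijland, arXiv:2409.17121.
\bibitem{Departures} A. Y. Amari, L. Costigliola, and J. C. Dyre, arXiv:2607.15920; T. B\"ohmer \emph{et al.}, arXiv:2610.02426; M. Pica Ciamarra, arXiv:2610.16168.
\bibitem{Glarum} S. H. Glarum, J. Chem. Phys. \textbf{33}, 639 (1960).
\bibitem{Buonsante} P. Buonsante, R. Burioni, D. Cassi, and A. Vezzani, arXiv:cond-mat/0207129.
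\bibitem{Toninelli} C. Toninelli, M. Wyart, L. Berthier, G. Biroli, and J.-P. Bouchaud, Phys. Rev. E \textbf{71}, 041505 (2005).
\bibitem{Berthier07} L. Berthier \emph{et al.}, J. Chem. Phys. \textbf{126}, 184504 (2007).
\bibitem{Bieringer} M. Bieringer, G. Teza, C. Castelnovo, and R. Moessner, arXiv:2612.27172.
\bibitem{Sznitman10} A.-S. Sznitman, Ann. Math. \textbf{171}, 2039 (2010).
\bibitem{Sznitman19} A.-S. Sznitman, arXiv:1906.05809.
\bibitem{Last} G. Last and M. D. Penrose, Probab. Theory Relat. Fields \textbf{150}, 663 (2011).
\bibitem{Gartner} J. G\"artner and F. den Hollander, Ann. Probab. \textbf{34}, 2219 (2006).
\bibitem{Patashinskii} A. Z. Patashinskii and V. L. Pokrovskii, Sov. Phys. JETP \textbf{37}, 733 (1973).
\bibitem{Li} X. Li and A.-S. Sznitman, Probab. Theory Relat. Fields \textbf{161}, 309 (2015).
\end{thebibliography}
\end{document}
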